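\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ws}{W_{\mathrm{sing}}}
\newcommand{\Xs}{X_{\mathrm{sing}}}
\newcommand{\rH}{\overline{H}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoInt}{Theorem}
\renewcommand{\theteoInt}{\Alph{teoInt}}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{Sigma invariants and the singular set of an action with a strong fundamental domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For suitable actions of a group on a contractible complex with a strong fundamental domain, Ardaiz Galé, Escartín Ferrer and Martínez Pérez proved that the $n$-th homological Sigma invariant is dense precisely when the singular part of the domain is $(n-1)$-acyclic. We give a short proof in which both implications come from a single dimension shifting argument. It also shows, with no symmetry assumption, that the invariant is empty whenever it is not dense.
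\end{abstract}

\maketitle

\section{Introduction}

When a group acts on a highly connected complex, the cellular chains can serve as a substitute for a free resolution, so that finiteness properties pass from the cell stabilizers to the whole group. This is the principle behind Brown's criteria \cite{Brown}.

The same principle applies to the Sigma invariants $\Sigma^n(G,\Z)$ of Bieri, Neumann, Strebel and Renz. These are open subsets of the character sphere $S(G)$, and they decide whether $G$ \emph{fibers homologically at degree $n$}, that is, whether some non-zero homomorphism $G\to\Z$ has kernel of type $\FP_n$. Meier, Meinert and VanWyk \cite{MMVW} computed them for right-angled Artin groups, extending the theorem of Bestvina and Brady \cite{BB}. Ershov and Zaremsky \cite{EZ} showed that each Sigma invariant of a pure symmetric automorphism group of a free group is dense or empty. Recently, Ardaiz Galé, Escartín Ferrer and Martínez Pérez \cite{AEM} found a general theorem behind these examples. Their setting is the following.

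\bigskip

\noindent{\bf Hypothesis (*)}: $X$ is a contractible $CW$-complex on which $G$ acts admissibly, with finitely many orbits of cells, and every cell stabilizer $G_\sigma$ is of type $\FP_\infty$. Moreover, $W\subseteq X$ is a contractible subcomplex containing exactly one cell of each orbit (a \emph{strong fundamental domain}).

\bigskip

Here \emph{admissibly} means that $G$ permutes the cells and that $G_\sigma$ fixes $\sigma$ pointwise. The cells with $G_\sigma\neq1$ then form a $G$-invariant subcomplex $\Xs$, the \emph{singular set}, and we write $\Ws=W\cap\Xs$. Fix $n\geq1$, and for a cell $\sigma$ of $\Ws$ put
\[
\Omega_\sigma=\{[\chi]\in S(G)\mid \chi|_{G_\sigma}\neq0\text{ and }[\chi|_{G_\sigma}]\in\Sigma^n(G_\sigma,\Z)\}.
\]
We assume throughout that $S(G)\neq\emptyset$. This is implicit in \cite{AEM}, since otherwise (i) below holds vacuously while (iii) fails.

\begin{teoInt}\label{teo:A}
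Suppose that Hypothesis (*) holds and that all the sets $\Omega_\sigma$, for $\sigma$ a cell of $\Ws$, are dense in $S(G)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Sigma^n(G,\Z)$ is dense in $S(G)$,
\item[(ii)] $\Sigma^n(G,\Z)\cap-\Sigma^n(G,\Z)$ is dense in $S(G)$,
\item[(iii)] $\Sigma^n(G,\Z)\cap-\Sigma^n(G,\Z)\neq\emptyset$,
\item[(iv)] $G$ fibers homologically at degree $n$,
\item[(v)] $\Ws$ is $(n-1)$-acyclic,
\item[(vi)] $\Sigma^n(G,\Z)\neq\emptyset$.
\end{itemize}
\end{teoInt}

The equivalence of (i)--(v) is the main theorem of \cite{AEM}, and the purpose of this note is to give a simpler proof of it. Condition (vi) is obtained in \cite{AEM} when the invariants are symmetric. Here it comes for free. We do not consider the homotopical invariants.

The proof in \cite{AEM} has two independent halves. The sufficiency of (v) is deduced from a criterion of Schmitt, quoted from \cite[Theorem 3.2]{MMVW}. For the necessity, the authors choose a suitable field $K$, use Shapiro's lemma and the structure of $K[t^{\pm1}]$-modules to pass from the homology of $\ker\chi$ to $H_*(G,K(t))$, and compute the latter with the equivariant homology spectral sequence. A spectral sequence was also used for Artin groups in \cite{EM}.

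None of these tools is needed. We view the chain complex of $\Xs$ over the monoid ring $\Z G_\chi$ that appears in the definition of $\Sigma^n(G,\Z)$. For generic $\chi$ its chain modules are of type $\FP_n$. Its homology modules are $\Z G\otimes\rH_p(\Ws)$, and \emph{such a module is finitely generated over $\Z G_\chi$ only if it is zero}. Dimension shifting along this complex therefore proves both implications at once.

Several ingredients are known, and we reprove them. The comparison of $(X,\Xs)$ with $(W,\Ws)$ appears in the proof of \cite[Theorem 3.2]{AEM}, where it is used only for sufficiency; related computations of $\ell^2$-invariants are in \cite{DL,OS}. Lemma \ref{lem:modules}(i) is an easy case of a standard fact on induced modules, see \cite{Meinert,BCK}. Dimension shifting is the usual route to criteria like those of Brown and Schmitt, and Bestvina and Brady \cite{BB} already obstructed finiteness by a homology module made of infinitely many copies of the homology of a finite complex. The closing density argument follows \cite{AEM}. Our contribution is to notice that the singular set itself carries the obstruction, over the ring $\Z G_\chi$.

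As an application of (vi), we sharpen the result on graph products in \cite[Section 7.2]{AEM}.

\begin{teoInt}\label{teo:B}
Let $G$ be the graph product of groups $G_v$ of type $\FP_\infty$ over a finite non-empty simplicial graph $\Gamma$. Suppose that each $\Sigma^n(G_v,\Z)$ is non-empty and dense in $S(G_v)$. Then $\Sigma^n(G,\Z)$ is dense if the flag complex $\widehat\Gamma$ is $(n-1)$-acyclic, and it is empty otherwise.
\end{teoInt}

{\bf Structure of the paper.} Section \ref{sec:Sigma} contains the definitions and the standard results that we quote. Theorem \ref{teo:A} is proved in Section \ref{sec:main}, and Theorem \ref{teo:B} in Section \ref{sec:graph}.

\section{Sigma invariants and standard results}\label{sec:Sigma}

Modules are left modules unless otherwise stated, and $\otimes$ without a subscript is taken over $\Z$. A module is \emph{of type $\FP_m$} if it has a projective resolution that is finitely generated in degrees at most $m$. Thus $\FP_0$ means finitely generated, and every module is of type $\FP_{-1}$. We write $\rH_p$ for reduced integral homology, the homology of the augmented chain complex. A $CW$-complex is \emph{$(n-1)$-acyclic} if $\rH_p$ vanishes for $-1\leq p\leq n-1$.

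For a finitely generated group $G$, the \emph{character sphere} $S(G)$ is the quotient of $\Hom(G,\R)\setminus\{0\}$ by multiplication by positive reals. A non-zero homomorphism $G\to\Z$ is a \emph{discrete character}. The classes of discrete characters are the rational directions in $\Hom(G,\R)$, so they are dense in $S(G)$.

\begin{defi}
For a character $\chi:G\to\R$, let $G_\chi$ be the monoid $\{g\in G\mid\chi(g)\geq0\}$. Then
\[
\Sigma^n(G,\Z)=\{[\chi]\in S(G)\mid\text{the trivial module $\Z$ is of type $\FP_n$ over $\Z G_\chi$}\}.
\]
\end{defi}

We use the two basic properties of these sets, and only in the final density argument.

\begin{teo}[Bieri--Renz {\cite[Theorems A and B]{BR}}]\label{teo:BR}
Let $G$ be a group of type $\FP_n$.
\begin{itemize}
\item[(i)] $\Sigma^n(G,\Z)$ is open in $S(G)$.
\item[(ii)] The kernel of a discrete character $\chi$ is of type $\FP_n$ if and only if both $[\chi]$ and $[-\chi]$ lie in $\Sigma^n(G,\Z)$.
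\end{itemize}
\end{teo}

This applies to the groups in Hypothesis (*), because a group acting cocompactly on a contractible complex with stabilizers of type $\FP_\infty$ is of type $\FP_\infty$ \cite[Proposition 1.1]{Brown}. We also need the textbook dimension shifting lemma, which holds over any ring.

\begin{lem}[{\cite[Proposition 1.4]{Bieri}}]\label{lem:shift}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of modules with $M$ of type $\FP_m$, where $m\geq0$. Then $M''$ is of type $\FP_m$ if and only if $M'$ is of type $\FP_{m-1}$.
\end{lem}

\section{The singular set and Sigma invariants}\label{sec:main}

This section contains the proof of Theorem \ref{teo:A}. We begin with the two kinds of modules that will occur.

\begin{lem}\label{lem:modules}
Let $\chi$ be a discrete character of a group $G$, and put $R=\Z G_\chi$.
\begin{itemize}
\item[(i)] If $H\leq G$ satisfies $\chi|_H\neq0$ and $[\chi|_H]\in\Sigma^n(H,\Z)$, then $\Z[G/H]$ is of type $\FP_n$ over $R$.
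\item[(ii)] If $A$ is a non-zero abelian group, then $\Z G\otimes A$ is not finitely generated over $R$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $H_\chi=H\cap G_\chi$. As $\chi(H)\neq0$, every coset $gH$ meets $G_\chi$. Choose $t\in gH\cap G_\chi$ with $\chi(t)$ minimal, so that $gH\cap G_\chi=tH_\chi$. These elements $t$, one for each coset, form a basis of $R$ as a right $\Z H_\chi$-module. Hence the functor $R\otimes_{\Z H_\chi}-$ is exact, and the $R$-linear map
\[
R\otimes_{\Z H_\chi}\Z\longrightarrow\Z[G/H],\qquad x\otimes1\longmapsto xH\quad(x\in G_\chi),
\]
is bijective. Now apply the functor to a projective $\Z H_\chi$-resolution of $\Z$ that is finitely generated in degrees at most $n$.

(ii) Any finite subset lies in $\bigoplus_{\chi(g)\geq c}g\otimes A$ for some $c$. This is an $R$-submodule, and it is proper because $\chi$ is unbounded below.
\end{proof}

From now on $G$, $X$ and $W$ are as in Hypothesis (*).

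\begin{lem}\label{lem:homology}
For every $p\geq-1$ there is an isomorphism of $G$-modules $\rH_p(\Xs)\cong\Z G\otimes\rH_p(\Ws)$.
\end{lem}

\begin{proof}
Each cell of $X$ outside $\Xs$ is $g\sigma$ for a unique $g\in G$ and a unique cell $\sigma$ of $W$ outside $\Ws$. So $g\otimes c\mapsto gc$ is an isomorphism of cellular chain complexes $\Z G\otimes C_\bullet(W,\Ws)\to C_\bullet(X,\Xs)$. Since $X$ and $W$ are contractible and $\Z G$ is free abelian, the exact sequences of the two pairs give
\[
\rH_p(\Xs)\cong H_{p+1}(X,\Xs)\cong\Z G\otimes H_{p+1}(W,\Ws)\cong\Z G\otimes\rH_p(\Ws).\qedhere
\]
\end{proof}

\begin{teo}\label{teo:criterion}
Let $\chi$ be a discrete character with $[\chi]\in\Omega_\sigma$ for every cell $\sigma$ of $\Ws$. Then $[\chi]\in\Sigma^n(G,\Z)$ if and only if $\Ws$ is $(n-1)$-acyclic.
\end{teo}

\begin{proof}
We work over $R=\Z G_\chi$. Let $\cdots\to C_1\to C_0\to C_{-1}=\Z\to0$ be the augmented cellular chain complex of $\Xs$, and let $Z_p\subseteq C_p$ be the cycles, so that $Z_{-1}=\Z$. For $p\geq0$, admissibility gives $C_p\cong\bigoplus_\sigma\Z[G/G_\sigma]$, where $\sigma$ runs over the finitely many $p$-cells of $\Ws$. By Lemma \ref{lem:modules}(i), $C_p$ is of type $\FP_n$. We claim that, for $0\leq p\leq n$,
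\begin{equation}\label{eq:step}
Z_{p-1}\text{ is of type }\FP_{n-p}
\quad\Longleftrightarrow\quad
\rH_{p-1}(\Ws)=0\ \text{ and }\ Z_p\text{ is of type }\FP_{n-p-1}.
\end{equation}
If $\rH_{p-1}(\Ws)\neq0$, then by Lemmas \ref{lem:homology} and \ref{lem:modules}(ii) the quotient $\rH_{p-1}(\Xs)$ of $Z_{p-1}$ is not finitely generated, so both sides are false. If $\rH_{p-1}(\Ws)=0$, then by Lemma \ref{lem:homology} the sequence
\[
0\to Z_p\to C_p\to Z_{p-1}\to0
\]
is exact, and \eqref{eq:step} is Lemma \ref{lem:shift}.

Apply \eqref{eq:step} for $p=0,1,\ldots,n$ in turn. The last condition, that $Z_n$ be of type $\FP_{-1}$, always holds. Hence $\Z=Z_{-1}$ is of type $\FP_n$ if and only if $\rH_{-1}(\Ws),\ldots,\rH_{n-1}(\Ws)$ all vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:A}]
Write $\Sigma=\Sigma^n(G,\Z)$. Each $\Omega_\sigma$ is open, by Theorem \ref{teo:BR}(i) for $G_\sigma$ and the continuity of the restriction map $\Hom(G,\R)\to\Hom(G_\sigma,\R)$. So the finite intersection $\bigcap_\sigma(\Omega_\sigma\cap-\Omega_\sigma)$ is open and dense. The set $D$ of classes of discrete characters in this intersection is therefore dense, in particular non-empty, and $D=-D$.

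If (v) holds, Theorem \ref{teo:criterion} gives $D\subseteq\Sigma$, hence $D\subseteq\Sigma\cap-\Sigma$. Thus (i), (ii), (iii) and (vi) hold, and so does (iv) by Theorem \ref{teo:BR}(ii).

If (v) fails, Theorem \ref{teo:criterion} gives $D\cap\Sigma=\emptyset$. Since $\Sigma$ is open and $D$ is dense, $\Sigma$ is empty. Thus (i), (ii), (iii) and (vi) fail, and so does (iv) by Theorem \ref{teo:BR}(ii).
\end{proof}

\begin{rem}
Theorem \ref{teo:criterion} holds for all non-zero real characters, although we do not need this. Discreteness was used only to choose $t$ in Lemma \ref{lem:modules}(i). In general the sets $tH_\chi$, for $t\in gH\cap G_\chi$, are totally ordered by inclusion and their union is $gH\cap G_\chi$. Taking direct limits shows that $R$ is flat over $\Z H_\chi$ and that $R\otimes_{\Z H_\chi}\Z\to\Z[G/H]$ is still bijective.
\end{rem}

\section{Graph products of groups}\label{sec:graph}

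The \emph{graph product} $G$ of the groups $G_v$ over $\Gamma$ is their free product modulo the relations $[G_u,G_v]=1$ for the edges $\{u,v\}$ of $\Gamma$. Each clique $\Delta\subseteq\Gamma$, possibly empty, gives a subgroup $G_\Delta=\prod_{v\in\Delta}G_v$. Let $X$ be the geometric realization of the poset of all cosets $gG_\Delta$. Davis \cite{Davis} proved that $X$ is contractible.

Assume the hypotheses of Theorem \ref{teo:B}. The subgroups $G_\Delta$ are of type $\FP_\infty$, and they span a strong fundamental domain $W$, which is a cone with apex $G_\emptyset$. The simplex $G_{\Delta_0}<\cdots<G_{\Delta_k}$ has stabilizer $G_{\Delta_0}$. So Hypothesis (*) holds, and $\Ws$ is the barycentric subdivision of $\widehat\Gamma$.

\begin{proof}[Proof of Theorem \ref{teo:B}]
By Theorem \ref{teo:A}, it suffices to show that the sets $\Omega_\sigma$ are dense. Since $\Hom(G,\R)=\bigoplus_v\Hom(G_v,\R)$, the classes $[\chi]$ with $\chi|_{G_v}\neq0$ and $[\chi|_{G_v}]\in\Sigma^n(G_v,\Z)$ for all $v$ form an open dense subset of $S(G)$. We check that every discrete class $[\chi]$ in this subset lies in every $\Omega_\sigma$.

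Let $G_\sigma=G_\Delta$ and choose $v\in\Delta$. The quotient $G_\Delta/G_v$ is of type $\FP_\infty$, so $\Z$ has a resolution whose terms are finite sums of copies of $\Z[G_\Delta/G_v]$. By Lemma \ref{lem:modules}(i) these terms are of type $\FP_n$ over $\Z(G_\Delta)_\chi$. Repeated use of Lemma \ref{lem:shift} shows that $\Z$ is too, that is, $[\chi]\in\Omega_\sigma$.
\end{proof}

\end{document}
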